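\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\zbar}{\overline{\bz}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}

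\title{Transition probabilities and multi-time laws of the $q$-Hahn TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $q$-Hahn TASEP is an integrable exclusion process which contains the $q$-TASEP as a limit. We solve its $n$-particle master equation for every initial configuration, with parameters depending on the particle, the time and the diagonal. The transition probability is a single $n$-fold torus integral, a $q$-analogue of Sch\"utz's formula. We also give contour integral formulas for the joint law of the particle positions at any finite set of space-time points, including time-like ones. The initial condition enters through one spin $q$-Whittaker polynomial. The main new tool is an orthogonality relation between spin $q$-Whittaker polynomials with different parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

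\subsection{Context}

Much of what is known about the totally asymmetric simple exclusion process (TASEP) with general initial data rests on Sch\"utz's formula \cite{Sch}. It gives the transition probability of $n$ particles as a determinant, or equivalently as an $n$-fold contour integral. Summing it, or its analogues, leads to the fixed-time law for arbitrary initial data \cite{MQR,BLSZ} and to joint laws at arbitrary space-time points \cite{JR,Liu}; see \cite{BLL} for recent progress in the periodic case. In the formulas of \cite{Liu} the initial condition is carried by one symmetric polynomial, closely related to the Grothendieck polynomials of \cite{MS}.

The $q$-TASEP \cite{BC} and the more general $q$-Hahn TASEP \cite{Pov,Cor} are integrable deformations of TASEP. The $q$-Hahn TASEP remains integrable with parameters attached to particles and to times \cite{BP}. Korotkikh \cite{Kor22} found a third family of parameters, attached to diagonals, which is not known to arise by fusion from the six vertex model.

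The published formulas for these models are less complete than those for TASEP. For step and stationary initial data, the law of one particle is a torus integral \cite{IS,IMS,MP,Muc}. For step initial data, joint $q$-moments are known along space-like paths, that is, when the label of the observed particle does not increase with time \cite{Kor22}. For general initial data, Borodin, Corwin, Petrov and Sasamoto \cite{BCPS} expressed the $k$-th $q$-moment at a fixed time as a $k$-fold integral of a spectral transform of the data. The Bethe ansatz also gives the transition probabilities of the zero range process formed by the gaps \cite{Pov,KL,BCPS,WW}. These have one integration for each \emph{hole} involved, so their size grows with the initial gaps and with the distance travelled.

In this paper we obtain the transition probabilities with one integration for each \emph{particle}, and from the same method the joint law at arbitrary space-time points. Both results hold for every initial configuration and with all three families of parameters. The role of the Grothendieck polynomials is taken by the spin $q$-Whittaker polynomials \cite{BW,MP,BK}, whose orthogonality on the torus was proved by Mucciconi \cite{Muc}. The main difficulty is to observe a particle in the middle of the system while keeping track of those behind it, as time-like observations require. We overcome it with a mixed orthogonality relation, Theorem \ref{thm:mixed}.

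\subsection{The $q$-Hahn TASEP}

We fix $0<q<1$ and write $(x)_k=\prod_{i=0}^{k-1}(1-xq^i)$ for $k\in\{0,1,\dots,\infty\}$. A configuration of $n$ particles is encoded by a signature
\[
\lambda\in\Sig_n=\{\lambda\in\mathbb{Z}^n:\lambda_1\ge\dots\ge\lambda_n\},
\]
the $r$-th particle being at the site $\lambda_r-r$. We set $\lambda_0=+\infty$. The $q$-Hahn weights are
\begin{equation}\label{eq:phi}
\varphi(j\,|\,g;\alpha,\beta)=\alpha^j\,\frac{(\beta/\alpha)_j\,(\alpha)_{g-j}}{(\beta)_g}\,\frac{(q)_g}{(q)_j\,(q)_{g-j}},\qquad 0\le j\le g\le\infty,\quad j<\infty .
\end{equation}
For $0\le\beta\le\alpha<1$ they form a probability distribution in $j$.

\begin{definition}\label{def:model}
Take parameters $a_0,\dots,a_{n-1}$, $(y_t)_{t\ge1}$ and $(b_d)_{d\le n-1}$ with
\begin{equation}\label{eq:parameters}
0<a_r<1,\qquad 0<y_t<1,\qquad 0\le b_d\le y_t\qquad\text{for all }r,t,d.
\end{equation}
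The $q$-Hahn TASEP is the Markov chain $\lambda(t)$ on $\Sig_n$ in which, between times $t-1$ and $t$, the particles jump to the right independently, the $r$-th one by $j$ steps with probability
\[
\varphi\big(j\,\big|\,\lambda_{r-1}(t-1)-\lambda_r(t-1);\ a_{r-1}y_t,\ a_{r-1}b_{r-t}\big).
\]
We write $\PP_\mu$ and $\EE_\mu$ for the law and the expectation when $\lambda(0)=\mu$.
\end{definition}

\begin{remark}
Constant parameters give the model of \cite{Pov,Cor}. In general the gaps follow the one-color weights of \cite{Kor22}, whose $\mu_i,\kappa_j,\lambda_d$ are our $1/a_i,y_j,b_{1-d}$. The chain is unchanged if the $a$'s are multiplied, and the $y$'s and $b$'s divided, by one constant. Over a finite time horizon the upper bounds $a_r,y_t<1$ therefore only normalize the condition $a_ry_t<1$. The first $n$ particles ignore those behind them, so our results also apply to infinite configurations with a rightmost particle.
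\end{remark}

We use the spin $q$-Whittaker polynomials in the normalization of \cite{Muc}. Boldface letters denote lists, such as $\bz=(z_1,\dots,z_n)$, $\ba=(a_1,\dots,a_{n-1})$ and $\bb=(b_1,\dots,b_{n-1})$.

\begin{definition}\label{def:f}
For $\lambda\in\Sig_n$ and $\kappa\in\Sig_{n-1}$, write $\kappa\preceq\lambda$ if $\lambda_r\ge\kappa_r\ge\lambda_{r+1}$ for all $r$. In this case put
\begin{equation}\label{eq:skew}
\f_{\lambda/\kappa}(x|\ba,\bb)=x^{|\lambda|-|\kappa|}\prod_{r=1}^{n-1}
\frac{(a_r/x)_{\lambda_r-\kappa_r}\,(b_rx)_{\kappa_r-\lambda_{r+1}}\,(q)_{\lambda_r-\lambda_{r+1}}}
{(q)_{\lambda_r-\kappa_r}\,(q)_{\kappa_r-\lambda_{r+1}}\,(a_rb_r)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
The Laurent polynomials $\f_\lambda$ are given by $\f_{(k)}(z)=z^k$ and
\begin{equation}\label{eq:branching}
\f_\lambda(\bz|\ba,\bb)=\sum_{\kappa\preceq\lambda}\f_\kappa\big(z_1,\dots,z_{n-1}\,\big|\,(a_2,\dots,a_{n-1}),(b_1,\dots,b_{n-2})\big)\,\f_{\lambda/\kappa}(z_n|\ba,\bb).
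\end{equation}
\end{definition}

\subsection{Main results}

We write $\zbar=(z_1^{-1},\dots,z_n^{-1})$ and $[\bz]=z_1\cdots z_n$, and denote the unit circle by $\T$. Let
\begin{equation}
H(\bu;\bv)=\prod_{i,j}\frac1{(u_iv_j)_\infty},
\qquad
\mathrm{d}\mathfrak m_n(\bz)=\frac{(q)_\infty^{n-1}}{n!}\prod_{i\ne j}(z_i/z_j)_\infty\prod_{i=1}^n\frac{\mathrm dz_i}{2\pi\mathrm iz_i},
\end{equation}
and
\begin{equation}
W(\bz|\ba,\bb)=\frac{H(\zbar;\ba)H(\bz;\bb)}{H(\ba;\bb)},
\qquad
\psi_\lambda(\ba,\bb)=\prod_{r=1}^{n-1}\frac{(a_rb_r)_{\lambda_r-\lambda_{r+1}}}{(q)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
The parameters of the chain enter through $\ba=(a_1,\dots,a_{n-1})$, which omits $a_0$, and through
\begin{equation}
\bb^t=(b_{1-t},\dots,b_{n-1-t}),\qquad
h(\lambda)=\prod_{r=1}^na_{r-1}^{\lambda_r},\qquad
\Phi_t(z)=\prod_{s=1}^t\frac{(b_{1-s}z)_\infty}{(y_sz)_\infty}.
\end{equation}
Our first result solves the master equation.

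\begin{theorem}\label{thm:transition}
For all $\mu,\lambda\in\Sig_n$ and $t\ge0$,
\begin{equation}\label{eq:transition}
\PP_\mu\big(\lambda(t)=\lambda\big)=\frac{h(\lambda)}{h(\mu)}\,\psi_\lambda(\ba,\bb^t)\int_{\T^n}\f_\mu(\bz|\ba,\bb^0)\,\f_\lambda(\zbar|\bb^t,\ba)\prod_{i=1}^n\frac{\Phi_t(z_i)}{\Phi_t(a_{i-1})}\,W(\bz|\ba,\bb^t)\dm_n(\bz).
\end{equation}
\end{theorem}

Next we fix times $0\le t_1\le\dots\le t_k$, labels $p_1,\dots,p_k\in\{1,\dots,n\}$ and integers $\ell_1,\dots,\ell_k$, and consider the event
\[
\cE=\big\{\lambda_{p_j}(t_j)=\ell_j\ \text{ for } j=1,\dots,k\big\}.
\]
To the $j$-th point we attach the functions
\begin{equation}\label{eq:g}
g_j(z)=\frac{\Phi_{t_j}(z)}{\prod_{r=1}^{p_j-1}(b_{r-t_j}z)_\infty},
\qquad
G_j(z)=\frac{g_j(z)}{\prod_{r=p_j}^{n-1}(a_r/z)_\infty},
\end{equation}
and we put $g_0=G_0=1$. The formula is simplest for space-like points, where we may assume that $p_1=n$.

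\begin{theorem}\label{thm:spacelike}
Suppose that $n=p_1\ge\dots\ge p_k$, and choose radii $1=R_1>\dots>R_k>\max_ra_r$. For every $\mu\in\Sig_n$,
\begin{equation}\label{eq:spacelike}
\PP_\mu(\cE)=\int\frac{\f_\mu(\bz^1|\ba,\bb^0)}{h(\mu)}\prod_{j=1}^k\Bigg(X_j^{\ell_j}\,(X_j)_\infty\,H(\bw^j;\zbar^j)\prod_{i=1}^{p_j}\frac{g_j(z^j_i)\,g_{j-1}(a_{i-1})}{g_{j-1}(z^j_i)\,g_j(a_{i-1})}\dm_{p_j}(\bz^j)\Bigg).
\end{equation}
Here $\bz^j$ runs over $(R_j\T)^{p_j}$, and
\[
\bw^j=(\bz^{j+1},a_{p_{j+1}},\dots,a_{p_j-1})\ \text{ for }j<k,\qquad \bw^k=(a_0,\dots,a_{p_k-1}),\qquad X_j=[\bw^j]/[\bz^j].
\]
\end{theorem}

For general points we need one more kernel. Let $0<\rho<1$ and $\omega(X)=(X)_\infty\sum_{i\ge0}(q)_iX^i$. Put
\begin{equation}\label{eq:KL}
K(\bz;\bu,\bv)=\frac{H(\bz;\bu)H(\zbar;\bv)}{H(\bu;\bv)},
\qquad
L_\rho(\bu,\bu')=\omega\Big(\frac{\rho^m}{[\bu][\bu']}\Big)\,H(\rho\overline{\bu};\overline{\bu'}),
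\end{equation}
where in $L_\rho$ both lists have length $m$. For $\bw,\bz\in\T^n$ and $1\le p\le n$, define
\begin{equation}\label{eq:R}
\begin{split}
\mathcal R^\rho_p(\bw,\bz)=\int &K(\bw;\bu,\bv)\,K(\zbar;\bu',\bv')\,L_\rho(\bu,\bu')\,L_\rho(\bv,\bv')\\
&\times\dm_{p-1}(\bu)\dm_{p-1}(\bu')\dm_{n-p}(\bv)\dm_{n-p}(\bv').
\end{split}
\end{equation}
All integration variables in \eqref{eq:R} run over one circle centered at $0$ with radius in $(\sqrt\rho,1)$. For empty lists the integrations and the factor $L_\rho$ are omitted. This kernel contains no parameter of the chain other than $q$.

\begin{theorem}\label{thm:general}
Let $p_1,\dots,p_k$ be arbitrary, and define $g_{k+1},G_{k+1}$ by \eqref{eq:g} with $(p_{k+1},t_{k+1})=(n,t_k)$. For every $\mu\in\Sig_n$,
\begin{equation}\label{eq:general}
\begin{split}
\PP_\mu(\cE)=\lim_{\rho\uparrow1}\int_{(\T^n)^{k+1}}&\frac{\f_\mu(\bz^1|\ba,\bb^0)}{h(\mu)}\prod_{j=1}^k\bigg(\frac{[\bz^{j+1}]}{[\bz^j]}\bigg)^{\ell_j}\mathcal R^\rho_{p_j}(\bz^{j+1},\bz^j)\\
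&\times\frac{X^{\mu_n}(qX)_\infty\,H\big((a_0,\ba);\zbar^{k+1}\big)}{\prod_{r=0}^{n-1}g_{k+1}(a_r)}\ \prod_{j=1}^{k+1}\Bigg(\prod_{i=1}^n\frac{G_j(z^j_i)}{G_{j-1}(z^j_i)}\dm_n(\bz^j)\Bigg),
\end{split}
\end{equation}
where $X=a_0\cdots a_{n-1}/[\bz^{k+1}]$. For each $\rho<1$ the integrand is continuous.
\end{theorem}

In all three theorems the number of integrations is independent of the times, of the positions and of the initial condition. They also hold for the continuous time $q$-TASEP; see Corollary \ref{cor:qtasep}. The proofs rest on the following statement about the polynomials, in which $\ba_{<p}=(a_1,\dots,a_{p-1})$ and $\ba_{\ge p}=(a_p,\dots,a_{n-1})$.

\begin{theorem}\label{thm:mixed}
Let $\ba,\bb,\ba',\bb'$ be lists of $n-1$ points of the open unit disc, and let $1\le p\le n$. If $\lambda,\nu\in\Sig_n$ and $\lambda_p\ne\nu_p$, then
\begin{equation}\label{eq:mixed}
\int_{\T^n}\f_\lambda(\bz|\ba,\bb)\,\f_\nu(\zbar|\bb',\ba')\,H\big(\bz;(\bb_{<p},\bb'_{\ge p})\big)\,H\big(\zbar;(\ba'_{<p},\ba_{\ge p})\big)\dm_n(\bz)=0.
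\end{equation}
\end{theorem}

\begin{remark}
For $(\ba',\bb')=(\ba,\bb)$, Theorem \ref{thm:mixed} is part of \cite[Theorem 1.1]{Muc}, which we use in its proof. The cases $p=1$ and $p=n$ also follow from the two difference operators of \cite[Section 3]{Muc}. The intermediate values of $p$ are the ones needed for time-like points.
\end{remark}

\subsection{Layout of the paper}
Section \ref{sec:functions} states the facts that we take from the literature and develops the expansions and summation identities used later. Section \ref{sec:eigen} proves Theorem \ref{thm:mixed} and then diagonalizes one step of the chain. Theorems \ref{thm:transition}--\ref{thm:general} are proved in Section \ref{sec:proofs}. Section \ref{sec:special} treats the $q$-TASEP and the law of a single particle. Section \ref{sec:conclusion} comments on the limits of the formulas.

\subsection{Notation}
We put $|\lambda|=\sum_i\lambda_i$ and $\|\lambda\|=\sum_i|\lambda_i|$. The relation $\kappa\le\lambda$ means $\kappa_i\le\lambda_i$ for all $i$, and $e_r$ is the $r$-th coordinate vector. Partitions are signatures with nonnegative parts, padded with zeros when needed. We will use the $q$-Vandermonde identity \cite{GR} in the form
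\begin{equation}\label{eq:vandermonde}
\sum_{j=0}^m\alpha^j\,\frac{(\beta/\alpha)_j\,(\alpha)_{m-j}}{(q)_j\,(q)_{m-j}}=\frac{(\beta)_m}{(q)_m}.
\end{equation}

\section{Symmetric functions}\label{sec:functions}

In this section and in Section \ref{subs:position}, the entries of $\ba$ and $\bb$ are arbitrary points of the open unit disc.

\subsection{Properties of spin $q$-Whittaker polynomials}

Part (i) of the next proposition is due to Borodin and Korotkikh \cite{BK}. Parts (ii) and (iii) are \cite[Propositions 2.2 and 2.3, Theorem 1.1]{Muc}. The orthogonality is stated there for partitions and extends to signatures by (ii).

\begin{proposition}\label{prop:known}
Let $\lambda,\nu\in\Sig_n$.
\begin{enumerate}
\item[(i)] The function $\f_\lambda(\bz|\ba,\bb)$ is symmetric in $\bz$.
\item[(ii)] We have $\f_{\lambda+(1,\dots,1)}=[\bz]\,\f_\lambda$ and
\[
\f_\lambda(\bz|\ba,\bb)=\f_{(-\lambda_n,\dots,-\lambda_1)}\big(\zbar\,\big|\,(b_{n-1},\dots,b_1),(a_{n-1},\dots,a_1)\big).
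\]
\item[(iii)] The functional
\begin{equation}\label{eq:coefficient}
c_\nu(F|\ba,\bb)=\psi_\nu(\ba,\bb)\int_{\T^n}F(\bz)\,\f_\nu(\zbar|\bb,\ba)\,W(\bz|\ba,\bb)\dm_n(\bz)
\end{equation}
takes the value $\mathbf 1_{\lambda=\nu}$ on $F=\f_\lambda(\,\cdot\,|\ba,\bb)$.
\end{enumerate}
\end{proposition}

The exponents of $x$ in \eqref{eq:skew} lie between $\lambda_n$ and $\lambda_1$. By symmetry, so do the exponents of every variable in $\f_\lambda$. The $\f_\lambda$ are linearly independent by (iii). Counting dimensions, those with $m\le\lambda_n\le\lambda_1\le N$ form a basis of the symmetric Laurent polynomials with all exponents in $[m,N]$.

Let $\cS$ be the space of smooth symmetric functions on $\T^n$. A sequence $(c_\lambda)_{\lambda\in\Sig_n}$ is \emph{rapidly decreasing} if all the seminorms $\sup_\lambda(1+\|\lambda\|)^s|c_\lambda|$ are finite.

\begin{lemma}\label{lem:expansion}
The map $F\mapsto(c_\lambda(F|\ba,\bb))_\lambda$ is a topological isomorphism from $\cS$ onto the space of rapidly decreasing sequences. Its inverse is $(c_\lambda)\mapsto\sum_\lambda c_\lambda\f_\lambda(\,\cdot\,|\ba,\bb)$.
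\end{lemma}

\begin{proof}
For $|x|=1$ the factors \eqref{eq:skew} are bounded uniformly in $\lambda$ and $\kappa$. The number of terms produced by iterating \eqref{eq:branching} grows polynomially in $\|\lambda\|$, and hence so does $\sup_{\T^n}|\f_\lambda|$. By Bernstein's inequality the same holds for each derivative of $\f_\lambda$. Thus the second map is continuous.

Let $F_N$ be the part of the Fourier series of $F$ with all exponents in $[-N,N]$. If $\max_i|\lambda_i|>N$, then $c_\lambda(F)=c_\lambda(F-F_N)$. Also $\sup|F-F_N|\le C_s(1+N)^{-s}\|F\|_{C^{s+n+1}}$ for every $s$. Thus the first map is continuous. The two maps are inverse to each other on Laurent polynomials and on finitely supported sequences, and these subspaces are dense.
\end{proof}

\begin{remark}\label{rem:inside}
Suppose that $c_\lambda(F|\ba,\bb)=0$ whenever $\lambda_n<m$. The expansion of $[\bz]^{-m}F$ is then a series of polynomials. By the maximum principle it converges uniformly on the closed unit polydisc. We use this holomorphic extension to evaluate $F$, term by term, at points with $0<|z_i|\le1$.
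\end{remark}

The next two lemmas concern the last part of a signature. The first removes it and the second moves it.

\begin{lemma}\label{lem:marginal}
Let $n\ge2$ and $a=a_{n-1}\ne0$. Then
\[
\f_\lambda(z_1,\dots,z_{n-1},a\,|\,\ba,\bb)=a^{\lambda_n}\,\f_{(\lambda_1,\dots,\lambda_{n-1})}(z_1,\dots,z_{n-1}\,|\,\ba_{<n-1},\bb_{<n-1}).
\]
\end{lemma}

\begin{proof}
By symmetry we may place $a$ first and apply \eqref{eq:branching} in the variable $x=z_{n-1}$. By induction on $n$, the factor $\f_\kappa$ equals $a^{\kappa_{n-1}}\f_{(\kappa_1,\dots,\kappa_{n-2})}$, where the last polynomial is $1$ if $n=2$. Put $g=\lambda_{n-1}-\lambda_n$ and $\kappa_{n-1}=\lambda_n+j$. The product of $a^{\kappa_{n-1}}x^{\lambda_n-\kappa_{n-1}}$ and of the factor $r=n-1$ in \eqref{eq:skew} is
\[
a^{\lambda_n}\,\varphi(j\,|\,g;\,a/x,\,ab_{n-1}).
\]
By \eqref{eq:vandermonde} its sum over $j$ is $a^{\lambda_n}$. What remains is the branching rule for $\f_{(\lambda_1,\dots,\lambda_{n-1})}$.
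\end{proof}

\begin{lemma}\label{lem:last}
Let $n\ge2$ and $a=a_{n-1}\neq0$. Let $\beta$, $y\ne0$ and the $n-2$ entries of $\bc$ lie in the open unit disc. For $\mu\in\Sig_n$ and $g=\mu_{n-1}-\mu_n$,
\[
\f_\mu\big(\bz|\ba,(\bc,\beta)\big)=\sum_{j=0}^ga^{-j}\,\varphi(j\,|\,g;ay,a\beta)\,\f_{\mu+je_n}\big(\bz|\ba,(\bc,y)\big).
\]
\end{lemma}

\begin{proof}
In \eqref{eq:branching} the last entry of $\bb$ occurs only in the factor $\f_{\lambda/\kappa}$. It therefore suffices to compare these factors for a fixed $\kappa$. Write $\kappa_{n-1}=\mu_n+m$, so that only $j\le m$ contributes. After cancelling common terms, the identity reads
\[
\frac{(q)_g}{(a\beta)_g}\,\frac{(\beta x)_m}{(q)_m}=\frac{(q)_g}{(a\beta)_g}\sum_{j=0}^m(xy)^j\,\frac{(\beta/y)_j\,(xy)_{m-j}}{(q)_j\,(q)_{m-j}},
\]
which is \eqref{eq:vandermonde}.
\end{proof}

\subsection{Cauchy identities}

At $\ba=\bb=0$ we obtain the $q$-Whittaker polynomials $P_\lambda=\f_\lambda(\,\cdot\,|0,0)$. We write $\psi^0_\lambda=\psi_\lambda(0,0)$. For a partition $\kappa$ we put $Q_\kappa=P_\kappa/\prod_{r\ge1}(q)_{\kappa_r-\kappa_{r+1}}$. We recall the following from \cite[Chapter VI, Sections 6 and 7]{Mac}, at $t=0$. The skew polynomials in one variable are
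\[
P_{\lambda/\nu}(u)=u^{|\lambda|-|\nu|}\prod_{r\ge1}\binom{\lambda_r-\lambda_{r+1}}{\lambda_r-\nu_r}_q,
\qquad
Q_{\lambda/\nu}(u)=\frac{u^{|\lambda|-|\nu|}}{(q)_{\lambda_1-\nu_1}}\prod_{r\ge2}\binom{\nu_{r-1}-\nu_r}{\lambda_r-\nu_r}_q
\]
if $\lambda_1\ge\nu_1\ge\lambda_2\ge\cdots$, and they vanish otherwise. Those in several variables are obtained by composition. For variables of modulus at most $1$, with all $|u_i|<1$, we have
\begin{equation}\label{eq:macdonald}
H(\bz;u)P_\nu(\bz)=\sum_\lambda Q_{\lambda/\nu}(u)P_\lambda(\bz),
\qquad
\sum_\beta P_{\beta/\kappa}(\bu)Q_\beta(\bv)=H(\bu;\bv)Q_\kappa(\bv).
\end{equation}
By the shift property, the first identity holds for $\nu,\lambda\in\Sig_n$, with the product in $Q_{\lambda/\nu}$ taken over $2\le r\le n$. The second one at $\kappa=\varnothing$ is the Cauchy identity.

If $\bu$ and $\bv$ both have length $m\ge1$ and $X=[\bu][\bv]$, then
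\begin{equation}\label{eq:restricted}
\sum_{\kappa:\ \kappa_m=i}P_\kappa(\bu)Q_\kappa(\bv)=\frac{X^i\,(X)_\infty}{(q)_i}\,H(\bu;\bv).
\end{equation}
Indeed, by the shift property the left side is $X^i/(q)_i$ times its value at $i=0$. Summing over $i$ determines that value.

\begin{lemma}\label{lem:reproducing}
Let $\bc$ be a list of $n-1$ points of the open unit disc. If $F$ is symmetric and holomorphic near the closed unit polydisc, then
\[
\int_{\T^n}F(\bz)H(\zbar;\bc)\dm_n(\bz)=F(\bc,0).
\]
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 4.1]{Muc}. The Cauchy identity gives $H(\zbar;\bc)=\sum_\kappa\psi^0_\kappa P_\kappa(\zbar)P_\kappa(\bc,0)$, where the terms with $\kappa_n>0$ vanish. For $F=P_\nu$ with $\nu$ a partition, the claim follows from Proposition \ref{prop:known}(iii). A general $F$ is a uniform limit of symmetric polynomials.
\end{proof}

For $\nu\in\Sig_n$ with $\nu_p=0$, define the partitions
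\[
\nu^+=(\nu_1,\dots,\nu_{p-1}),\qquad \nu^-=(-\nu_n,\dots,-\nu_{p+1}).
\]
The next identity is a $q$-analogue of Koike's generating function for the rational characters of $GL_n$ \cite{Koi}.

\begin{proposition}\label{prop:twosided}
Let $\bu$ and $\bv$ be lists of $p-1$ and $n-p$ points of the open unit disc. For $\bz\in\T^n$,
\[
K(\bz;\bu,\bv)=\sum_{\nu\in\Sig_n:\ \nu_p=0}P_\nu(\bz)\,Q_{\nu^+}(\bu)\,Q_{\nu^-}(\bv).
\]
\end{proposition}

\begin{proof}
By the Cauchy identity and Proposition \ref{prop:known}(ii),
\[
H(\zbar;\bv)=\sum_{\nu:\ \nu_1=\dots=\nu_p=0}Q_{\nu^-}(\bv)P_\nu(\bz).
\]
We multiply successively by $H(\bz;u_1),\dots,H(\bz;u_{p-1})$, using the first identity in \eqref{eq:macdonald}. After $i$ multiplications, only signatures with $\nu_{i+1}=\dots=\nu_p=0$ occur. Each multiplication is therefore applied to signatures with $\nu_{p-1}=\nu_p=0$. For these, the formulas for the skew polynomials give
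\[
Q_{\lambda/\nu}(u)=\mathbf 1_{\lambda_p=0}\;Q_{\lambda^+/\nu^+}(u)\,P_{\nu^-/\lambda^-}(u).
\]
Hence $H(\bz;\bu)H(\zbar;\bv)$ involves only $P_\lambda$ with $\lambda_p=0$, and the coefficient of $P_\lambda$ is
\[
Q_{\lambda^+}(\bu)\sum_\beta P_{\beta/\lambda^-}(\bu)Q_\beta(\bv)=H(\bu;\bv)\,Q_{\lambda^+}(\bu)\,Q_{\lambda^-}(\bv).
\]
All the polynomials have nonnegative coefficients. The rearrangements are therefore justified by the same computation with each variable replaced by its modulus.
\end{proof}

\begin{corollary}\label{cor:R}
For $\bw,\bz\in\T^n$,
\begin{equation}\label{eq:Rseries}
\mathcal R_p^\rho(\bw,\bz)=\sum_{\nu\in\Sig_n:\ \nu_p=0}\rho^{\|\nu\|}\,\psi^0_\nu\,P_\nu(\bw)P_\nu(\zbar).
\end{equation}
\end{corollary}

\begin{proof}
For lists of length $m\ge1$, identity \eqref{eq:restricted} gives
\[
L_\rho(\bu,\bu')=\sum_\kappa\rho^{|\kappa|}\,(q)_{\kappa_m}^2\,P_\kappa(\overline{\bu})\,Q_\kappa(\overline{\bu'}).
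\]
By Proposition \ref{prop:known}(iii) and homogeneity, $\int Q_\kappa(\bu)P_\eta(\overline{\bu})\dm_m=\mathbf 1_{\kappa=\eta}/(q)_{\kappa_m}$ on circles of any common radius. Therefore
\[
\iint Q_\kappa(\bu)Q_\eta(\bu')L_\rho(\bu,\bu')\dm_m(\bu)\dm_m(\bu')=\frac{\mathbf 1_{\kappa=\eta}\;\rho^{|\kappa|}}{\prod_{r=1}^m(q)_{\kappa_r-\kappa_{r+1}}}.
\]
Now expand both factors $K$ in \eqref{eq:R} by Proposition \ref{prop:twosided} and integrate term by term. All the series converge uniformly on the contours. The denominators for $\kappa=\nu^+$ and $\kappa=\nu^-$ multiply to $1/\psi_\nu^0$.
\end{proof}

\subsection{Expansions into products}

For $\kappa\in\Sig_n$, put
\[
A_\kappa(\bz|\ba)=[\bz]^{\kappa_1}\prod_{r=1}^{n-1}\prod_{i=1}^n(a_r/z_i)_{\kappa_r-\kappa_{r+1}},
\qquad
B_\kappa(\bz|\bb)=[\bz]^{\kappa_n}\prod_{r=1}^{n-1}\prod_{i=1}^n(b_rz_i)_{\kappa_r-\kappa_{r+1}}.
\]
We call a list \emph{generic} if its entries are nonzero and no ratio of two entries with different indices lies in $q^{\mathbb Z}$. The following lemma is a form of Korotkikh's interpolation property \cite{Kor24}. We include a proof in the present normalization.

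\begin{lemma}\label{lem:products}
If $\bb$ is generic, then $\f_\lambda(\bz|\ba,\bb)$ is a finite linear combination of the $B_\kappa(\bz|\bb)$ with $\kappa\le\lambda$. If $\ba$ is generic, it is a finite linear combination of the $A_\kappa(\bz|\ba)$ with $\kappa\ge\lambda$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:known}(ii), it suffices to prove the first statement for signatures with last part $0$. Let $\kappa_n=0$ and $k_r=\kappa_r-\kappa_{r+1}$, and put $\bc=(b_1q^{k_1},\dots,b_{n-1}q^{k_{n-1}})$. The polynomial $B_\kappa$ expands in the $\f_\nu$ with $\nu_n\ge0$, and $B_\kappa(\bz|\bb)H(\bz;\bb)=H(\bz;\bc)$. The measure $\mathfrak m_n$ is invariant under $\bz\mapsto\zbar$. Hence, for such $\nu$, Lemma \ref{lem:reproducing} gives
\[
c_\nu(B_\kappa|\ba,\bb)=\psi_\nu(\ba,\bb)\,\frac{H(\ba;\bc)}{H(\ba;\bb)}\,\f_\nu(\bc,0\,|\,\bb,\ba).
\]

We claim that the last factor vanishes if $\nu_p>\kappa_p$ for some $p$. Using symmetry, remove the variables $c_p,c_{p+1},\dots,c_{n-1}$, in this order, by \eqref{eq:branching}. Each step deletes the first entry of the first parameter list. So, when $c_r$ is removed, the $p$-th entry of that list is $b_r$. If this step lowers the $p$-th part by $j$, its weight contains $(b_r/c_r)_j=(q^{-k_r})_j$, which forces $j\le k_r$. We are left with polynomials $\f_\eta$ in $p$ variables, one of which is $0$, and with
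\[
\eta_p\ge\nu_p-(k_p+\dots+k_{n-1})=\nu_p-\kappa_p>0.
\]
They vanish by the shift property, which proves the claim.

Thus, for $\lambda_n=0$, the $B_\kappa$ with $0\le\kappa\le\lambda$ lie in the span of the $\f_\nu$ with $0\le\nu\le\lambda$. The two families have the same size, so it remains to see that the $B_\kappa$ are linearly independent. At the point $(c_1^{-1},\dots,c_{n-1}^{-1},0)$, the function $B_{\kappa'}$ vanishes if $\kappa'_r-\kappa'_{r+1}>k_r$ for some $r$. The function $B_\kappa$ does not vanish there, because $\bb$ is generic. This triangularity gives the independence.
\end{proof}

\section{Eigenrelations}\label{sec:eigen}

\subsection{Eigenrelations involving $\lambda_p$}\label{subs:position}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
The substitution $\bz\mapsto\zbar$ exchanges the roles of $(\lambda,\ba,\bb)$ and $(\nu,\bb',\ba')$, so we may assume that $\lambda_p>\nu_p$. By continuity we may also assume that $\ba$ and $\ba'$ are generic. By Lemma \ref{lem:products}, we may then replace the two polynomials in \eqref{eq:mixed} by $A_\kappa(\bz|\ba)$ and $B_\eta(\zbar|\ba')$, with $\kappa_p\ge\lambda_p>\nu_p\ge\eta_p$. We have
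\begin{align*}
A_\kappa(\bz|\ba)&=[\bz]^{\kappa_p}\,U(\bz)\prod_{r\ge p}\prod_{i}(a_r/z_i)_{\kappa_r-\kappa_{r+1}},\\
B_\eta(\zbar|\ba')&=[\bz]^{-\eta_p}\,V(\bz)\prod_{r<p}\prod_{i}(a'_r/z_i)_{\eta_r-\eta_{r+1}},
\end{align*}
where $U$ and $V$ are symmetric polynomials. Indeed, $[\bz]^{\kappa_1-\kappa_p}$ clears the denominators of the factors with $r<p$ in $A_\kappa$, and $[\bz]^{\eta_p-\eta_n}$ clears those with $r\ge p$ in $B_\eta$.

The displayed products over $r$ turn $H(\zbar;(\ba'_{<p},\ba_{\ge p}))$ into $H(\zbar;\bc)$, where
\[
c_r=a'_rq^{\eta_r-\eta_{r+1}}\quad(r<p),\qquad c_r=a_rq^{\kappa_r-\kappa_{r+1}}\quad(r\ge p).
\]
So the integrand is $F(\bz)H(\zbar;\bc)$, with
\[
F(\bz)=[\bz]^{\kappa_p-\eta_p}\,U(\bz)V(\bz)\,H\big(\bz;(\bb_{<p},\bb'_{\ge p})\big).
\]
By Lemma \ref{lem:reproducing}, the integral equals $F(\bc,0)=0$.
\end{proof}

We now restate the theorem in terms of the projections
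\[
\Pi^{\ba,\bb}_{p,\ell}F=\sum_{\lambda:\ \lambda_p=\ell}c_\lambda(F|\ba,\bb)\,\f_\lambda(\,\cdot\,|\ba,\bb),
\]
which are continuous on $\cS$ by Lemma \ref{lem:expansion}. We write $\Pi^0_{p,\ell}$ when $\ba=\bb=0$. Let $M_p^{\ba,\bb}$ be the operator of multiplication by $H(\bz;\bb_{<p})H(\zbar;\ba_{\ge p})$.

\begin{corollary}\label{cor:conjugation}
For all $\ba,\bb,p$ and $\ell$, we have
\begin{equation}\label{eq:conjugation}
M_p^{\ba,\bb}\,\Pi^{\ba,\bb}_{p,\ell}=\Pi^0_{p,\ell}\,M_p^{\ba,\bb}\qquad\text{on }\cS.
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{thm:mixed} with $\ba'=\bb'=0$ says that $M_p^{\ba,\bb}\f_\lambda(\,\cdot\,|\ba,\bb)$ expands in the $P_\nu$ with $\nu_p=\lambda_p$. So \eqref{eq:conjugation} holds on each $\f_\lambda$, and by continuity on $\cS$.
\end{proof}

For the last part of the signature, the projection has a product kernel.

\begin{lemma}\label{lem:onesided}
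Let $F$ be as in Remark \ref{rem:inside}, and let $0<|w_i|<R\le1$ for all $i$. With $X=[\bw]/[\bz]$,
\[
\big(\Pi^{\ba,\bb}_{n,\ell}F\big)(\bw)=\int_{(R\T)^n}X^\ell\,(X)_\infty\,H(\bw;\zbar)\,\frac{H(\bz;\bb)}{H(\bw;\bb)}\,F(\bz)\dm_n(\bz).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:conjugation} with $p=n$ to $F$. By Remark \ref{rem:inside}, the resulting identity extends to the point $\bw$. By \eqref{eq:restricted} and the shift property,
\[
\sum_{\nu:\ \nu_n=\ell}\psi_\nu^0\,P_\nu(\bw)P_\nu(\zbar)=X^\ell(X)_\infty H(\bw;\zbar),
\]
uniformly in $\bz\in\T^n$. This proves the case $R=1$. The integrand is holomorphic for $\max_j|w_j|<|z_i|<1$ and continuous up to $|z_i|=1$, so we may shrink the contours.
\end{proof}

\subsection{Eigenrelations for the transition operator}

We return to the parameters \eqref{eq:parameters}. The following relation is a form of the skew Cauchy identity for spin $q$-Whittaker polynomials, which is obtained in \cite{BW,Kor24} from Yang--Baxter type equations. We derive it from Corollary \ref{cor:conjugation}, one particle at a time.

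\begin{proposition}\label{prop:eigen}
Let $t\ge1$ and $\phi(z)=(b_{1-t}z)_\infty/(y_tz)_\infty$. For $\mu\in\Sig_n$ and $\bz\in\T^n$,
\begin{equation}\label{eq:eigen}
\EE\bigg[\frac{\f_{\lambda(t)}(\bz|\ba,\bb^t)}{h(\lambda(t))}\,\bigg|\,\lambda(t-1)=\mu\bigg]=\frac{\f_\mu(\bz|\ba,\bb^{t-1})}{h(\mu)}\prod_{i=1}^n\frac{\phi(z_i)}{\phi(a_{i-1})}.
\end{equation}
\end{proposition}

\begin{proof}
For $n=1$ this is the $q$-binomial theorem, so let $n\ge2$. Write $y=y_t$ and $\beta_r=b_{r-t}$. We interpolate between $\bc^n=\bb^{t-1}=(\beta_2,\dots,\beta_n)$ and $\bc^0=\bb^t=(\beta_1,\dots,\beta_{n-1})$ by the lists
\[
\bc^r=(\beta_2,\dots,\beta_r,\ y,\ \beta_{r+1},\dots,\beta_{n-1}),\qquad1\le r\le n-1.
\]
Put $\gamma_r(j)=a_{r-1}^{-j}\,\varphi(j\,|\,\mu_{r-1}-\mu_r;\,a_{r-1}y,\,a_{r-1}\beta_r)$. We will show that, for every $\mu$,
\begin{align}
\f_\mu(\bz|\ba,\bc^r)&=\sum_j\gamma_r(j)\,\f_{\mu+je_r}(\bz|\ba,\bc^{r-1}),\qquad 2\le r\le n,\label{eq:move}\\
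\f_\mu(\bz|\ba,\bc^1)\prod_{i=1}^n\frac{\phi(z_i)}{\phi(a_{i-1})}&=\sum_j\gamma_1(j)\,\f_{\mu+je_1}(\bz|\ba,\bc^{0}).\label{eq:first}
\end{align}
Apply these identities in the order $r=n,n-1,\dots,1$. Then particle $r$ moves before particle $r-1$ and sees its original gap, as in the parallel update. The powers of the $a$'s multiply to $h(\mu)/h(\lambda(t))$. So \eqref{eq:move} and \eqref{eq:first} imply \eqref{eq:eigen}.

For $r=n$, identity \eqref{eq:move} is Lemma \ref{lem:last}.

For $2\le r<n$, the lists $\bc^r$ and $\bc^{r-1}$ differ by the transposition of their entries $r-1$ and $r$. They give the same operator $M_p$ for all $p\ne r$, and by \eqref{eq:conjugation} the same projections $\Pi_{p,\ell}$. Hence the expansion of the left side of \eqref{eq:move} in the basis $\f_\lambda(\,\cdot\,|\ba,\bc^{r-1})$ involves only signatures $\lambda=\mu+je_r$. To find the coefficients, set $(z_{r+1},\dots,z_n)=(a_r,\dots,a_{n-1})$. By Lemma \ref{lem:marginal}, the same coefficients expand
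\[
\f_{(\mu_1,\dots,\mu_r)}\big(\,\cdot\,|\,\ba_{<r},(\beta_2,\dots,\beta_{r-1},\beta_r)\big)
\quad\text{in the polynomials}\quad
\f_{(\mu_1,\dots,\mu_r+j)}\big(\,\cdot\,|\,\ba_{<r},(\beta_2,\dots,\beta_{r-1},y)\big).
\]
By Lemma \ref{lem:last} in $r$ variables and linear independence, they equal $\gamma_r(j)$.

Finally, for every $p\ge2$, the quotient $M_p^{\ba,\bc^1}/M_p^{\ba,\bc^0}$ is multiplication by $\prod_i\phi(z_i)$. By \eqref{eq:conjugation}, the left side of \eqref{eq:first} is therefore of the form $\sum_j\gamma(j)\f_{\mu+je_1}(\bz|\ba,\bc^0)$. By Remark \ref{rem:inside}, we may evaluate at $(z,a_1,\dots,a_{n-1})$. Lemma \ref{lem:marginal} then gives $\sum_j\gamma(j)z^j=\phi(z)/\phi(a_0)$. By the $q$-binomial theorem, $\gamma(j)=\gamma_1(j)$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{The transform of the law}

Fix $\mu\in\Sig_n$. For an event $\mathcal A$ determined by the chain up to time $t$, put
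\begin{equation}\label{eq:F}
F^{\mathcal A}_t(\bz)=\EE_\mu\bigg[\mathbf 1_{\mathcal A}\,\frac{\f_{\lambda(t)}(\bz|\ba,\bb^t)}{h(\lambda(t))}\bigg].
\end{equation}

\begin{lemma}\label{lem:transform}
The function $F_t^{\mathcal A}$ belongs to $\cS$, and
\begin{equation}\label{eq:Fcoefficient}
c_\lambda(F_t^{\mathcal A}|\ba,\bb^t)=\frac{\PP_\mu(\mathcal A,\ \lambda(t)=\lambda)}{h(\lambda)},
\end{equation}
which vanishes unless $\lambda\ge\mu$. Moreover, for $t'\ge t$,
\begin{equation}\label{eq:rules}
F^{\mathcal A}_{t'}(\bz)=F^{\mathcal A}_t(\bz)\prod_{i=1}^n\frac{\Phi_{t'}(z_i)\,\Phi_t(a_{i-1})}{\Phi_t(z_i)\,\Phi_{t'}(a_{i-1})},
\qquad
F_t^{\mathcal A\cap\{\lambda_p(t)=\ell\}}=\Pi^{\ba,\bb^t}_{p,\ell}F^{\mathcal A}_t .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:phi} and \eqref{eq:parameters} we get
\[
a^{-j}\varphi(j\,|\,g;ay,ab)\le \frac{y^j}{(q)_\infty(ab)_\infty}.
\]
The number of $t$-step trajectories from $\mu$ to $\lambda\ge\mu$ grows polynomially in $|\lambda|-|\mu|$, and $\max_{s\le t}y_s<1$. So the right side of \eqref{eq:Fcoefficient} is rapidly decreasing. Lemma \ref{lem:expansion} now gives $F_t^{\mathcal A}\in\cS$, formula \eqref{eq:Fcoefficient}, and the second identity in \eqref{eq:rules}. The first identity follows from Proposition \ref{prop:eigen} and the Markov property, all sums being absolutely convergent by the same bound.
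\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
Let $\mathcal A$ be the certain event. Then $F_0^{\mathcal A}=\f_\mu(\,\cdot\,|\ba,\bb^0)/h(\mu)$, and \eqref{eq:rules} gives $F_t^{\mathcal A}$. Substituting it into \eqref{eq:Fcoefficient} and using \eqref{eq:coefficient}, we obtain \eqref{eq:transition}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:spacelike} and \ref{thm:general}}

Let $\cE_j$ be the event that $\lambda_{p_i}(t_i)=\ell_i$ for all $i\le j$. Thus $\cE_0$ is certain and $\cE_k=\cE$.

\begin{proof}[Proof of Theorem \ref{thm:spacelike}]
The first $p$ particles form a $q$-Hahn TASEP by themselves. Let $F_t^{\mathcal A,p}$ denote the transform \eqref{eq:F} of their positions, a function of $p$ variables. The proof of Lemma \ref{lem:transform} applies to it even if $\mathcal A$ involves the other particles. By Remark \ref{rem:inside}, the identities \eqref{eq:rules} hold whenever $0<|z_i|\le1$. For $p'\le p$, Lemma \ref{lem:marginal} gives
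\begin{equation}\label{eq:forget}
F_t^{\mathcal A,p}(z_1,\dots,z_{p'},a_{p'},\dots,a_{p-1})=F^{\mathcal A,p'}_t(z_1,\dots,z_{p'}),
\qquad
F_t^{\mathcal A,p}(a_0,\dots,a_{p-1})=\PP_\mu(\mathcal A).
\end{equation}
For $1\le j\le k$ define
\[
D_j(\bz)=F^{\cE_j,p_j}_{t_j}(\bz)\prod_{i=1}^{p_j}\frac{H\big(z_i;\bb^{t_j}_{<p_j}\big)}{H\big(a_{i-1};\bb^{t_j}_{<p_j}\big)},
\]
and put $D_0=\f_\mu(\,\cdot\,|\ba,\bb^0)/h(\mu)$ and $\bw^0=\bz^1$. Note that $g_j(z)=\Phi_{t_j}(z)H(z;\bb^{t_j}_{<p_j})$.

To pass from $D_{j-1}$ to $D_j$, we discard the particles behind $p_j$ by \eqref{eq:forget}, evolve to time $t_j$ by \eqref{eq:rules}, and project by Lemma \ref{lem:onesided} in $p_j$ variables. The result is
\[
D_j(\bw^j)=\int_{(R_j\T)^{p_j}}X_j^{\ell_j}(X_j)_\infty H(\bw^j;\zbar^j)\prod_{i=1}^{p_j}\frac{g_j(z^j_i)\,g_{j-1}(a_{i-1})}{g_{j-1}(z_i^j)\,g_j(a_{i-1})}\;D_{j-1}(\bw^{j-1})\dm_{p_j}(\bz^j).
\]
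The lemma applies because all entries of $\bw^j$ have modulus less than $R_j$. By \eqref{eq:forget}, $D_k(\bw^k)=\PP_\mu(\cE)$. Iterating the recursion gives \eqref{eq:spacelike}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We now keep all $n$ particles. Let $\Gamma_j$ be the operator of multiplication by $\prod_iG_j(z_i)/G_{j-1}(z_i)$. Put $E_0=\f_\mu(\,\cdot\,|\ba,\bb^0)/h(\mu)$ and
\[
E_j=\prod_{r=0}^{n-1}\Phi_{t_j}(a_r)\cdot M_{p_j}^{\ba,\bb^{t_j}}F_{t_j}^{\cE_j},\qquad 1\le j\le k.
\]
For $j\ge 1$, the function $\prod_iG_j(z_i)$ is the product of $\prod_i\Phi_{t_j}(z_i)$ and the multiplier of $M_{p_j}^{\ba,\bb^{t_j}}$. So \eqref{eq:rules} and Corollary \ref{cor:conjugation} give
\[
E_j=\Pi^0_{p_j,\ell_j}\Gamma_jE_{j-1}.
\]

Next, we have
\[
\PP_\mu(\cE)=\sum_{\ell\ge\mu_n}\big(\Pi^{\ba,\bb^{t_k}}_{n,\ell}F^{\cE}_{t_k}\big)(a_0,\ba).
\]
We apply Lemma \ref{lem:onesided} with $R=1$ and sum the geometric series in $X=a_0\cdots a_{n-1}/[\bz]$. This yields
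\begin{equation}\label{eq:operators}
\PP_\mu(\cE)=\Lambda\big(\Gamma_{k+1}\,\Pi^0_{p_k,\ell_k}\Gamma_k\cdots\Pi^0_{p_1,\ell_1}\Gamma_1E_0\big),
\end{equation}
where $\Lambda$ is the continuous functional on $\cS$ given by
\[
\Lambda(F)=\int_{\T^n}\frac{X^{\mu_n}(qX)_\infty\,H\big((a_0,\ba);\zbar\big)}{\prod_{r=0}^{n-1}g_{k+1}(a_r)}\,F(\bz)\dm_n(\bz).
\]

Let $\Pi^{0,\rho}_{p,\ell}$ be the operator which multiplies $P_\nu$ by $\mathbf 1_{\nu_p=\ell}\,\rho^{\sum_i|\nu_i-\ell|}$. These multipliers are bounded by $1$. By Lemma \ref{lem:expansion}, the operators $\Pi^{0,\rho}_{p,\ell}$ are equicontinuous on $\cS$ and converge pointwise to $\Pi^0_{p,\ell}$ as $\rho\uparrow1$. Hence \eqref{eq:operators} is the limit of the same expression with every $\Pi^0$ replaced by $\Pi^{0,\rho}$. By Corollary \ref{cor:R} and the shift property,
\[
\big(\Pi^{0,\rho}_{p,\ell}F\big)(\bw)=\int_{\T^n}\bigg(\frac{[\bw]}{[\bz]}\bigg)^{\ell}\,\mathcal R^\rho_p(\bw,\bz)\,F(\bz)\dm_n(\bz).
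\]
The kernel is continuous, so Fubini's theorem gives \eqref{eq:general}.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection{The $q$-TASEP}

In the continuous time $q$-TASEP, particle $r$ jumps one step to the right at rate $a_{r-1}(1-q^{\lambda_{r-1}-\lambda_r})$. After rescaling time we may assume that $0<a_r<1$.

\begin{corollary}\label{cor:qtasep}
Theorems \ref{thm:transition}--\ref{thm:general} hold for the $q$-TASEP, with real times, all $b_d=0$ and $\Phi_t(z)=e^{tz}$. In particular,
\[
\PP_\mu\big(\lambda(t)=\lambda\big)=\frac{h(\lambda)\,\psi^0_\lambda}{h(\mu)}\int_{\T^n}\f_\mu(\bz|\ba,0)\,\f_\lambda(\zbar|0,\ba)\,e^{t\sum_i(z_i-a_{i-1})}H(\zbar;\ba)\dm_n(\bz).
\]
\end{corollary}

\begin{proof}
Put all $b_d=0$ in \eqref{eq:eigen} and compare the terms of first order in $y_t$. Since $\varphi(1|g;\alpha,0)=\alpha\frac{1-q^g}{1-q}+O(\alpha^2)$, the function $\lambda\mapsto\f_\lambda(\bz|\ba,0)/h(\lambda)$ is an eigenfunction of the generator, with eigenvalue $\sum_i(z_i-a_{i-1})$. This function grows at most exponentially, and the number of jumps up to time $t$ is dominated by a Poisson variable. Dynkin's formula therefore gives the first identity in \eqref{eq:rules}. The Poisson bound also shows that the right side of \eqref{eq:Fcoefficient} is rapidly decreasing. So Lemma \ref{lem:transform} holds, and the rest of Section \ref{sec:proofs} applies without change.
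\end{proof}

\subsection{The law of one particle}

For $k=1$ and $t_1=t$, Theorem \ref{thm:spacelike} reads
\begin{equation}\label{eq:onepoint}
\PP_\mu\big(\lambda_n(t)=\ell\big)=\int_{\T^n}\frac{\f_\mu(\bz|\ba,\bb^0)}{h(\mu)}\,X^\ell(X)_\infty\,H\big((a_0,\ba);\zbar\big)\prod_{i=1}^n\frac{g_1(z_i)}{g_1(a_{i-1})}\dm_n(\bz),
\end{equation}
with $X=a_0\cdots a_{n-1}/[\bz]$. For the step initial condition $\mu=0$ the first factor is $1$, and we recover an integral of the type found in \cite{IS,IMS}. The method of Imamura and Sasamoto \cite{IS} turns \eqref{eq:onepoint} into a finite sum of determinants. To state the result, expand
\[
\f_\mu(\bz|\ba,\bb^0)=\sum_\kappa d_{\mu\kappa}\,s_\kappa(\bz)
\]
in Schur Laurent polynomials. The sum is finite and its coefficients do not depend on $t$. Put $\theta(x)=(x)_\infty(q/x)_\infty$, $\alpha_i=a_{i-1}$ and $\tilde g(z)=g_1(z)\prod_{i=1}^n(qz/\alpha_i)_\infty$.

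\begin{corollary}
Suppose that $(\alpha_1,\dots,\alpha_n)$ is generic. For $\zeta<0$ and every $\mu\in\Sig_n$,
\[
\EE_\mu\bigg[\frac1{(\zeta q^{\lambda_n(t)})_\infty}\bigg]
=\frac{(q)_\infty^{2n}}{h(\mu)\prod_{i<j}(\alpha_i-\alpha_j)}\sum_\kappa d_{\mu\kappa}
\det\bigg[\int_\T z^{\kappa_j+n-j}\,\frac{\theta(\zeta\alpha_i/z)\,\tilde g(z)}{\theta(\zeta)\,\theta(\alpha_i/z)\,\tilde g(\alpha_i)}\frac{\mathrm dz}{2\pi\mathrm iz}\bigg]_{i,j=1}^n .
\]
\end{corollary}

\begin{proof}
Ramanujan's ${}_1\psi_1$ summation \cite{GR} gives, for $0<|X|<1$,
\[
\sum_{\ell\in\mathbb Z}\frac{X^\ell\,(X)_\infty}{(\zeta q^\ell)_\infty}=(q)_\infty\,\frac{\theta(\zeta X)}{\theta(\zeta)}.
\]
The series converges uniformly on $\T^n$, so we may sum \eqref{eq:onepoint} under the integral. Frobenius' determinant formula \cite{Fro} states that
\[
\det\bigg[\frac{\theta(\zeta\alpha_i/z_j)}{\theta(\zeta)\theta(\alpha_i/z_j)}\bigg]_{i,j=1}^n=\frac{\theta(\zeta X)}{\theta(\zeta)}\,\frac{\prod_{i<j}\alpha_jz_j^{-1}\,\theta(\alpha_i/\alpha_j)\,\theta(z_j/z_i)}{\prod_{i,j}\theta(\alpha_i/z_j)}.
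\]
We also have
\[
(z_i/z_j)_\infty(z_j/z_i)_\infty=(z_j-z_i)\,z_j^{-1}\theta(z_j/z_i),
\qquad
\alpha_j\theta(\alpha_i/\alpha_j)=(\alpha_j-\alpha_i)(q\alpha_i/\alpha_j)_\infty(q\alpha_j/\alpha_i)_\infty .
\]
Hence the expectation equals
\[
\frac{(q)_\infty^{2n}}{n!\,h(\mu)}\int_{\T^n}\f_\mu(\bz|\ba,\bb^0)\prod_{i<j}\frac{z_i-z_j}{\alpha_i-\alpha_j}\,\det\bigg[\frac{\theta(\zeta\alpha_i/z_j)\,\tilde g(z_j)}{\theta(\zeta)\,\theta(\alpha_i/z_j)\,\tilde g(\alpha_i)}\bigg]\prod_{j=1}^n\frac{\mathrm dz_j}{2\pi\mathrm iz_j}.
\]
Any zero of $\theta(\alpha_i/z)$ on $\T$ is cancelled by $\tilde g(z)$. We conclude by writing $s_\kappa(\bz)\prod_{i<j}(z_i-z_j)=\det[z_i^{\kappa_j+n-j}]$ and applying Andr\'eief's identity.
\end{proof}

\section{A concluding remark}\label{sec:conclusion}

Theorems \ref{thm:transition}--\ref{thm:general} give all finite-dimensional distributions of the $q$-Hahn TASEP, for every initial configuration with a rightmost particle. They are finite-time identities. We have not written them as single Fredholm determinants and we prove no scaling limit. In this respect the theory for TASEP \cite{MQR,JR,Liu} goes further.

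Formula \eqref{eq:operators} shows what an asymptotic analysis at time-like points would require. The initial condition appears only in $E_0$ and in the cutoff $\mu_n$, and the evolution between observations is multiplication by a product of one-variable functions. The remaining ingredient is the kernel \eqref{eq:Rseries}, which involves only ordinary $q$-Whittaker polynomials. It would be useful to have a representation of its limit at $\rho=1$ that is suited to steepest descent.

\begin{thebibliography}{BCPS}

\bibitem[BLL]{BLL} J.~Baik, Y.~Liao and Z.~Liu, \emph{Periodic KPZ fixed point with general initial conditions}, arXiv:2603.01964.

\bibitem[BLSZ]{BLSZ} E.~Bisi, Y.~Liao, A.~Saenz and N.~Zygouras, \emph{Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point}, Comm. Math. Phys. 402 (2023). arXiv:2208.13580.

\bibitem[BC]{BC} A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields 158 (2014).

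\bibitem[BCPS]{BCPS} A.~Borodin, I.~Corwin, L.~Petrov and T.~Sasamoto, \emph{Spectral theory for interacting particle systems solvable by coordinate Bethe ansatz}, Comm. Math. Phys. 339 (2015). arXiv:1407.8534.

\bibitem[BK]{BK} A.~Borodin and S.~Korotkikh, \emph{Inhomogeneous spin $q$-Whittaker polynomials}, Ann. Fac. Sci. Toulouse Math. 33 (2024). arXiv:2104.01415.

\bibitem[BP]{BP} A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. 24 (2018).

\bibitem[BW]{BW} A.~Borodin and M.~Wheeler, \emph{Spin $q$-Whittaker polynomials}, Adv. Math. 376 (2021). arXiv:1701.06292.

\bibitem[Cor]{Cor} I.~Corwin, \emph{The $q$-Hahn Boson process and $q$-Hahn TASEP}, Int. Math. Res. Not. (2015).

\bibitem[Fro]{Fro} G.~Frobenius, \emph{\"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. 93 (1882).

\bibitem[GR]{GR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, 2004.

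\bibitem[IMS]{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Stationary stochastic higher spin six vertex model and $q$-Whittaker measure}, Probab. Theory Related Fields 177 (2020).

\bibitem[IS]{IS} T.~Imamura and T.~Sasamoto, \emph{Fluctuations for stationary $q$-TASEP}, Probab. Theory Related Fields 174 (2019).

\bibitem[JR]{JR} K.~Johansson and M.~Rahman, \emph{Multitime distribution in discrete polynuclear growth}, Comm. Pure Appl. Math. 74 (2021).

\bibitem[Koi]{Koi} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989).

\bibitem[KL]{KL} M.~Korhonen and E.~Lee, \emph{The transition probability and the probability for the left-most particle's position of the $q$-totally asymmetric zero range process}, J. Math. Phys. 55 (2014).

\bibitem[Kor22]{Kor22} S.~Korotkikh, \emph{Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model}, Probab. Theory Related Fields 184 (2022). arXiv:2105.05058.

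\bibitem[Kor24]{Kor24} S.~Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, Selecta Math. 30 (2024).

\bibitem[Liu]{Liu} Z.~Liu, \emph{Multipoint distribution of TASEP}, Ann. Probab. 50 (2022). arXiv:1907.09876.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MQR]{MQR} K.~Matetski, J.~Quastel and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. 227 (2021).

\bibitem[MS]{MS} K.~Motegi and K.~Sakai, \emph{Vertex models, TASEP and Grothendieck polynomials}, J. Phys. A 46 (2013).

\bibitem[Muc]{Muc} M.~Mucciconi, \emph{Orthogonality of spin $q$-Whittaker polynomials}, arXiv:2502.00478.

\bibitem[MP]{MP} M.~Mucciconi and L.~Petrov, \emph{Spin $q$-Whittaker polynomials and deformed quantum Toda}, Comm. Math. Phys. 389 (2022).

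\bibitem[Pov]{Pov} A.~M.~Povolotsky, \emph{On the integrability of zero-range chipping models with factorized steady states}, J. Phys. A 46 (2013).

\bibitem[Sch]{Sch} G.~M.~Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. 88 (1997).

\bibitem[WW]{WW} D.~Wang and D.~Waugh, \emph{The transition probability of the $q$-TAZRP ($q$-Bosons) with inhomogeneous jump rates}, SIGMA 12 (2016). arXiv:1512.01612.

\end{thebibliography}

\end{document}
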